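\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Ptot}{P_{\mathrm{total}}}
\newcommand{\Pmin}{P_{\mathrm{total,min}}}
\newcommand{\Pw}{P_{\mathrm{wires}}}
\newcommand{\Aw}{A_{\mathrm{wires}}}

\title{On the Total Power of Regular-LDPC Codes in the Wire Model: A Short Proof and the Exact Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganesan, Grover, Rabaey and Goldsmith used pseudo-codewords to bound from below the total (transmit + decoding) power of $(d_v,d_c)$-regular LDPC codes when decoding power is proportional to wiring area. We replace their argument by one cut of the layout and a count of parity checks. At bit-error probability $P_e$, this shows that total power is $\Omega(\log^{2/3}\frac1{P_e})$ for every decoder, and $\Omega(\log^{2}\frac1{P_e})$ if transmit power is bounded. Their fixed-power statement follows for all degrees, and their exponent for optimized power follows when $d_c-1\le(d_v-1)^3$. For the remaining degrees that exponent is incorrect: a separate argument shows that a decoder with three message values attains both of our bounds for all $d_c>d_v\ge3$.
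\end{abstract}

\section{Introduction}
\label{sec:intro}

On a short link, the decoder can draw more power than the transmitter. A lower error probability can then be bought with a stronger signal or with a larger circuit, and the quantity to minimize is the sum of the two costs.

Circuit costs of coding have been studied in Thompson's VLSI model~\cite{thompson} since the work of El Gamal, Greene and Pang~\cite{egp}. Bounds for arbitrary codes, in terms of both area and time, were obtained by nested bisections in~\cite{ggs,bk1}. Ganesan, Grover, Rabaey and Goldsmith~\cite{ggrg} considered regular-LDPC codes in a Wire Model, where decoding power is proportional to wiring area. Write
\[
L=\log\frac1{P_e},\quad \rho=\frac{\log(d_c-1)}{\log(d_v-1)},\quad \theta=\frac{1+\rho}{3+\rho},
\]
the last two being defined for $d_v\ge3$. Their main theorem~\cite[Theorem~3]{ggrg} makes two assertions about symmetric message-passing decoders run for any number of iterations:
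\begin{itemize}
\item[(A)] The minimum total power is $\Omega(L^\theta)$.
\item[(B)] At fixed transmit power, total power is $\Omega(L^y)$ for some $y>1$. It therefore exceeds the $\Theta(L)$ needed without coding.
\end{itemize}
Their proof, the only one we know of, rests on the graph-cover theory and the pseudoweight bound of Vontobel and Koetter~\cite{vk}.

In this paper we show the following.
\begin{enumerate}
\item Ordinary codewords suffice. A layout of wiring area $\Aw$ forces a nonzero codeword of weight $O(\sqrt{\Aw})$, and no decoder can do better than the optimal test between two codewords. Hence total power is $\Omega(L^{2/3})$, and $\Omega(L^2)$ at fixed transmit power (Theorem~\ref{thm:lower}). The whole proof consists of Lemmas~\ref{lem:test} and~\ref{lem:cut} and a substitution, and it quotes no outside theorem.
\item Both bounds are attained for every $d_c>d_v\ge3$ (Theorem~\ref{thm:upper}). So (A) is \emph{false} when $\theta>2/3$, that is, when $d_c-1>(d_v-1)^3$. Theorem~\ref{thm:lower} thus proves (B) in full, and proves (A) in every case in which it is true.
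\item If the number of iterations is limited by the girth, (A) holds for all $d_c>d_v\ge3$, with a larger exponent (Theorem~\ref{thm:girth}).
\end{enumerate}

The ingredients have a history. Our cut is a version of Thompson's argument relating area to bisection width~\cite{thompson}, which Blake and Kschischang applied to random LDPC graphs~\cite{bk2}. The principle that positive rate and large distance force large cuts appears in the trellis bound of Lafourcade and Vardy~\cite{lv}, in the bounds of Bravyi, Poulin and Terhal for geometrically local codes~\cite{bpt}, and in Baspin's extension to general graphs~\cite{baspin}. Those arguments split the whole code into many pieces. We observe that for a regular graph one piece is enough, and that this settles the total-power question.

The matching upper bound follows the plan of Burshtein and Miller~\cite{bm}, who showed that message passing on expanders of sufficiently large degree corrects linearly many errors. Blake~\cite{blake} recently used their codes to build nearly energy-optimal mesh decoders. We need to reach $d_v=3$, where Gallager's one-bit algorithm cannot correct linearly many errors~\cite{cv}. We therefore use a decoder with erasures from~\cite{ru}. Its use at degree three was analyzed by density evolution in~\cite{kri}; we give a worst-case analysis.

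Our results are limited to fixed degrees and to the Wire Model. We do not revisit the node model or the circuit simulations of~\cite{ggrg}.

Section~\ref{sec:model} fixes the models, and Section~\ref{sec:prelim} proves the two lemmas. Section~\ref{sec:wire} derives the power bounds and compares them with~\cite{ggrg}. Section~\ref{sec:concl} concludes. The Appendix is needed only for the upper bound.

\section{System and VLSI models}
\label{sec:model}

The models are those of~\cite{ggrg}. Logarithms are natural. Constants may depend on the degrees and on the channel and technology parameters, but not on the blocklength, the transmit power or $P_e$.

\subsection{Channel model}

Fix $2\le d_v<d_c$ and let $R=1-d_v/d_c$. The code is the kernel of a binary parity-check matrix with $n$ columns, column weight $d_v$ and row weight $d_c$. Its dimension is at least $Rn>0$. Its minimum distance is denoted by $d$, so $2\le d\le n$.

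A uniformly random codeword is sent by BPSK over an AWGN channel with $E_s/N_0=\eta P_T$, where $P_T$ is the transmit power and $\eta>0$ is fixed. The average bit-error probability must be at most $P_e$. The optimal test between two equally likely words at Hamming distance $w$ errs with probability $Q(\sqrt{2w\eta P_T})$, where $Q$ is the standard normal tail. For $u\ge0$,
\begin{equation}
\label{eq:Q}
e^{-u^2-2}\le Q(u)\le e^{-u^2/2}.
\end{equation}
The lower bound comes from integrating the normal density over $[u,u+1]$, and the upper bound is Chernoff's.

\subsection{Decoding assumptions}
\label{sec:dec}

The decoders of~\cite{ggrg} take hard decisions, written $\pm1$, and then pass messages on the Tanner graph. The message on an edge is computed from those just received on the sender's other edges and, at a variable node, from the channel value. The rules are \emph{symmetric}~\cite[Def.~1]{ru}: a check rule changes sign when any one argument does, and a variable rule (including the final decision) changes sign when all its arguments do. The error probability is then the same for every codeword.

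Theorem~\ref{thm:lower} needs none of these assumptions. It allows any decoding map on the unquantized channel output.

\subsection{Layout and wire model of decoding power}

Each vertex of the Tanner graph is a separate processing node of bounded size. Each edge is a wire of fixed width, routed on a square grid of tracks. Wires may cross, but they neither share a stretch of track nor pass over a node.

\begin{definition}[Wire Model]
If the wires occupy area $\Aw$, the decoding power is $\Pw=\xi_{\mathrm{wire}}\Aw$, with $\xi_{\mathrm{wire}}>0$ a constant. The total power is $\Ptot=P_T+\Pw$. Its infimum over transmit powers, $(d_v,d_c)$-regular codes, layouts and decoders meeting the target $P_e$ is $\Pmin$.
\end{definition}

Identify the track crossings with $\mathbb Z^2$. Mark one lattice point in each node, and prolong every wire inside its two end nodes to their marked points. This adds a bounded length to each wire. Nodes are now distinct lattice points, wires are lattice paths, and each unit segment lies on at most $d_c$ wires. The total length $\Lambda$ of these paths satisfies
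\begin{equation}
\label{eq:Lambda}
n\le\Lambda,\qquad \Pw=\Theta(\Lambda).
\end{equation}

\section{Preliminary results}
\label{sec:prelim}

We bound reliability by minimum distance, and minimum distance by wire length.

\subsection{Error probability and minimum distance}

The first lemma is the standard two-codeword bound.

\begin{lemma}
\label{lem:test}
For every decoder, $L\le 2\eta P_Td+2+\log n$.
\end{lemma}

\begin{IEEEproof}
Take a codeword $z$ of weight $d$ and split the code into pairs $\{x,x+z\}$. Even a decoder that is told the transmitted pair makes a word error with probability at least $Q(\sqrt{2d\eta P_T})$. The word-error probability is at most $nP_e$. Now apply~\eqref{eq:Q}.
\end{IEEEproof}

\subsection{Minimum distance and wire length}

\begin{lemma}
\label{lem:cut}
Every layout satisfies $R(d-1)\le4d_c\sqrt\Lambda$.
\end{lemma}

\begin{IEEEproof}
Call a vertical line $x=i+\frac12$, $i\in\mathbb Z$, \emph{light} if at most $\sqrt\Lambda$ wires cross it. Each crossing uses a unit of length, so at most $\sqrt\Lambda$ of these lines are not light. The light lines therefore divide the lattice into strips of at most $\sqrt\Lambda+1$ columns.

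Order the lattice points strip by strip from left to right. Within a strip, go row by row upwards, reading each row from left to right. Let $U$ consist of all points up to and including the $(d-1)$th variable node, and call a wire \emph{cut} if exactly one of its ends is in $U$.

A unit segment leaving $U$ either crosses one of the two light lines bounding the last strip, or lies inside that strip. Inside the strip there is one such vertical segment per column, and at most one horizontal one. So the number of cut wires is at most
\[
2\sqrt\Lambda+d_c(\sqrt\Lambda+2)\le4d_c\sqrt\Lambda.
\]

Let $S$ be the set of $d-1$ variable nodes in $U$. Their columns in the parity-check matrix are linearly independent, so at least $|S|$ checks have a neighbor in $S$. At most $d_v|S|/d_c$ checks have all their neighbors in $S$. Hence at least $R|S|$ checks have neighbors both inside and outside $U$. Each of these checks, wherever it lies, is the end of a cut wire, and these wires are distinct.
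\end{IEEEproof}

\section{Analysis of total power in the wire model}
\label{sec:wire}

\subsection{Lower bound for every decoder}

\begin{theorem}[Lower bound]
\label{thm:lower}
For $2\le d_v<d_c$ there is $c>0$ such that every $(d_v,d_c)$-regular code, layout and decoder meeting the target $P_e$ satisfy
\begin{equation}
\label{eq:main}
(1+P_T)^2\,\Pw\ge c\log^2\frac1{P_e}.
\end{equation}
Consequently $\Pmin=\Omega(\log^{2/3}\frac1{P_e})$. If $P_T$ is bounded, then $\Ptot=\Omega(\log^2\frac1{P_e})$.
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:cut} gives $d\le5d_c\sqrt\Lambda/R$. Also $2+\log n\le3\sqrt\Lambda$, because $n\le\Lambda$. By Lemma~\ref{lem:test},
\[
L\le\left(3+\frac{10\eta d_c}{R}P_T\right)\sqrt\Lambda.
\]
Squaring and using~\eqref{eq:Lambda} gives~\eqref{eq:main}. The left side of~\eqref{eq:main} is at most $(1+\Ptot)^3$, and it is $O(\Ptot)$ when $P_T$ is bounded.
\end{IEEEproof}

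The proof of the lower bound is now complete. The rest of this section shows that it cannot be improved, and compares it with (A) and (B).

\subsection{A matching upper bound}

\begin{definition}[Ternary decoder]
Messages lie in $\{-1,0,+1\}$. At step $0$, every variable sends its hard decision on all its edges. Afterwards checks send at odd steps and variables at even steps. The \emph{inputs} of a message $x\to y$ at step $t\ge1$ are the messages $z\to x$, $z\ne y$, at step $t-1$. A check sends the product of the inputs. A variable sends the sign of their sum, with $\operatorname{sgn}0=0$. At the end, each variable outputs the sign of the sum of all its incoming messages, or its hard decision if that sum is zero.
\end{definition}

This is the decoder with erasures of~\cite{ru}, with zero weight on the channel value after step $0$. It satisfies all the assumptions of Section~\ref{sec:dec}, and its nodes need only constant memory.

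\begin{lemma}
\label{lem:ternary}
For $3\le d_v<d_c$ there is $\delta>0$ with the following property. For every large multiple $n$ of $d_c$, there is a $(d_v,d_c)$-regular code of length $n$ on which the ternary decoder corrects every pattern of at most $\delta n$ errors in $O(\log n)$ steps.
\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\noindent\textsc{Proof Outline:} When a message that is not correct is traced back in time, its causes branch at least once in every four steps. Small subgraphs of a random Tanner graph have barely more edges than vertices, so frequent branching forces many leaves. It follows that the number of such messages decays geometrically.

\begin{theorem}[Upper bound]
\label{thm:upper}
For $3\le d_v<d_c$, regular codes with the ternary decoder achieve $\Ptot=O(L^{2/3})$. At any sufficiently large fixed $P_T$, they achieve $n=O(L)$ and $\Ptot=O(L^2)$.
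\end{theorem}

\begin{IEEEproof}
Take the codes of Lemma~\ref{lem:ternary}. Place the nodes in a row at constant spacing, and give each edge its own horizontal track. Each of the $nd_v$ wires has length $O(n)$, so $\Pw=O(n^2)$. At fixed throughput a block may take time $\Theta(n)$, so a fixed clock frequency suffices for the $O(\log n)$ steps.

By~\eqref{eq:Q}, the hard decisions are wrong independently with probability at most $e^{-\eta P_T}$. If $P_T\ge2/(\delta\eta)$, the probability of more than $\delta n$ errors is at most
\[
2^ne^{-\delta\eta P_Tn}\le e^{-\delta\eta P_Tn/2}.
\]
So the target is met once $n\ge2L/(\delta\eta P_T)$. For the first claim take $P_T=L^{2/3}$ and $n=\Theta(L^{1/3})$. For the second take $n=\Theta(L)$.
\end{IEEEproof}

\subsection{Decoders limited to independent iterations}

The constructive results of~\cite{ggrg} use only \emph{independent iterations}: at most $\lfloor(g-2)/4\rfloor$ iterations on a graph of girth $g$. For such decoders we can apply the two-word test on the computation tree. This is a familiar device; see~\cite{wiberg,ltzc}.

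\begin{theorem}
\label{thm:girth}
For $3\le d_v<d_c$, a symmetric decoder limited to independent iterations needs $\Ptot=\Omega(L^{(1+\rho)/(2+\rho)})$.
\end{theorem}

\begin{IEEEproof}
After $\ell$ independent iterations, the decision at a variable $v$ is computed on a tree of depth $2\ell$ in the Tanner graph. Counting its leaves gives $n\ge(d_v-1)^{(1+\rho)\ell}$. Form a set $Z$ by starting from $v$ and choosing one child of every check whose parent has been chosen. Then
\[
|Z|=1+d_v\sum_{i=0}^{\ell-1}(d_v-1)^i\le3(d_v-1)^\ell\le3\Lambda^{1/(1+\rho)}.
\]
Every check of the tree has zero or two neighbors in $Z$. By symmetry, negating the channel values on $Z$ therefore negates the decision at $v$. So this decision is a test between two words at distance $|Z|$, and under either word it errs with the bit-error probability of $v$. Since $v$ was arbitrary, \eqref{eq:Q} gives $L\le2+6\eta P_T\Lambda^{1/(1+\rho)}$. Now use~\eqref{eq:Lambda}.
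\end{IEEEproof}

\subsection{Comparison with the earlier bound}

\begin{corollary}
Assertion (B) holds for all $2\le d_v<d_c$, with $y=2$. For $3\le d_v<d_c$,
\[
\Pmin=\Theta\left(\log^{2/3}\frac1{P_e}\right),
\]
and assertion (A) holds if and only if $d_c-1\le(d_v-1)^3$. For decoders limited to independent iterations, (A) holds for all $3\le d_v<d_c$.
\end{corollary}

\begin{IEEEproof}
Combine Theorems~\ref{thm:lower}--\ref{thm:girth}. We have $\theta\le2/3$ exactly when $\rho\le3$, and always $\theta<(1+\rho)/(2+\rho)$.
\end{IEEEproof}

For example, $(3,6)$-regular codes have $\theta\approx0.624$, so Theorem~\ref{thm:lower} strictly improves (A). For $(3,10)$-regular codes, $\theta\approx0.676$ and (A) fails. The proof of (B) in~\cite{ggrg} produces $y=(1+\rho)/2$, which is at most the true exponent $2$ under the same condition $\rho\le3$.

The discrepancy comes from~\cite[Lemma~2]{ggrg}, which asserts $n=\Omega(L^{(1+\rho)/2})$ at fixed $P_T$. Theorem~\ref{thm:upper} contradicts this for every $d_c>d_v\ge3$. The pseudoweight estimate behind that lemma is valid for linear-programming decoding of unquantized outputs, but it does not pass to all message-passing decoders. Indeed, Feldman, Koetter and Vontobel~\cite{fkv} showed that quantizing the channel output lets even the linear-programming decoder escape it.

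\section{Conclusions and discussions}
\label{sec:concl}

The exponent $2/3$ comes from two facts: $\log\frac1{P_e}$ is essentially at most a constant times $P_Td$, and distance $d$ costs wiring area $\Omega(d^2)$. The qualitative conclusions of~\cite{ggrg} stand, and they hold even for maximum-likelihood decoding. In the Wire Model, regular-LDPC codes stay well above the $\log^{1/3}$ limit of~\cite{ggs}, and at bounded transmit power they eventually cost more than uncoded transmission.

The authors of~\cite{ggrg} left open whether iterating beyond the girth limit can improve the scaling of total power. It can: since $\rho>1$, the exponent in Theorem~\ref{thm:girth} exceeds the $2/3$ achieved in Theorem~\ref{thm:upper}. The constant $\delta$ that our proof supplies is very small, however, so this says little about practical blocklengths.

\appendix[Proof of Lemma~\ref{lem:ternary}]

Put $D=d_c^8$ and $\epsilon=1/(3D)$. Every ball of radius $7$ in the Tanner graph has at most $D$ nodes. Fix an integer $K\ge5$ with $\epsilon(1+\epsilon)^{K-4}\ge2D$.

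\emph{Step 1: choice of the graph.} We claim that for some $\alpha>0$ and every large multiple $n$ of $d_c$, there is a simple $(d_v,d_c)$-regular Tanner graph in which any $s\le\alpha n$ nodes span at most $(1+\epsilon)s$ edges.

This is the usual first-moment argument. Match the $nd_v$ variable sockets to the check sockets uniformly at random. A set of $s\le n/d_c$ nodes has at most $d_cs$ sockets. If it spans too many edges, then more than $(1+\epsilon)s$ of its variable sockets are matched to its own check sockets. This happens for some set of size $s$ with probability at most
\[
\binom{2n}{s}2^{d_cs}\left(\frac{d_cs}{n}\right)^{(1+\epsilon)s}\le\left[C\left(\frac sn\right)^\epsilon\right]^s,
\]
where $C$ depends only on $d_c$. Choose $0<\alpha\le1/d_c$ with $C\alpha^\epsilon\le1/2$. For $1\le s\le\alpha n$ the bound is at most $2^{-s}$, and for fixed $s$ it tends to zero. Hence the sum of these bounds tends to zero. The probability of having no repeated edge tends to $e^{-(d_v-1)(d_c-1)/2}>0$~\cite{bbk}, and the claim follows.

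Fix such a graph, with $n$ large enough that $M=\lfloor\alpha n/d_c^{K+1}\rfloor\ge1$.

\emph{Step 2: bad messages branch.} By symmetry, assume that the all-$(+1)$ word was sent. Call a message \emph{bad} if it is not $+1$. Every bad message at a step $t\ge1$ has a bad input. Call it a \emph{fork} if it has at least two.

Consider a bad message with exactly one bad input. At a check, it equals that input. At a variable, the other $d_v-2\ge1$ inputs are $+1$, so the bad input must be $-1$ and the message must be $0$. This gives the following fact.
\begin{quote}
$(*)$ Starting from a bad message at a step $t\ge4$ and repeatedly moving to a bad input, one is at a fork after at most three moves.
\end{quote}
Otherwise we would have four consecutive non-forks, two of them sent by variables. The earlier of those two is $0$, and the check between them passes it on unchanged. But the later one needs the input $-1$.

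Let $b_t$ be the number of bad messages at step $t$, and $f_t$ the number of nodes that send a fork at step $t$. A node sends at most $d_c$ messages per step, and a message is an input of at most $d_c$ others. So $(*)$ gives, for $t\ge4$,
\begin{equation}
\label{eq:bf}
b_t\le\sum_{i=0}^3d_c^{\,i+1}f_{t-i}\le D\max_{0\le i\le3}f_{t-i}.
\end{equation}

\emph{Step 3: forks have many causes.} We show that, for $t\ge K$,
\begin{equation}
\label{eq:fb}
b_{t-K}\ge2D\min(f_t,M).
\end{equation}
Let generation $0$ consist of $m=\min(f_t,M)$ forks sent at step $t$ by distinct nodes. For $1\le i\le K$, let generation $i$ consist of all bad inputs of generation $i-1$. These are sent at step $t-i$. Let $H_j$ be the subgraph whose vertices are the senders of generations $0,\dots,j$, and whose edges are those carrying generations $1,\dots,j$. Write $a_j$ for its number of vertices. Then
\[
m=a_0\le a_j\le d_c^{K+1}m\le\alpha n.
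\]

Fix $5\le j\le K$. The graph $H_j$ has no isolated vertices, and the senders of generation $0$ have degree at least $2$. A message of generation $i$ with $1\le i<j$ and its bad inputs use distinct edges of $H_j$. Its sender therefore has degree at least $2$, and at least $3$ if the message is a fork. So the number $n_1$ of vertices of degree one is at most $a_j-a_{j-1}$.

From any message of generations $0,\dots,j$, at most four moves between consecutive generations lead to a message of a generation in $\{1,\dots,j-4\}$. That message is sent at a step $\ge4$. By $(*)$, at most three more moves lead to a fork of a generation in $\{1,\dots,j-1\}$. Every vertex of $H_j$ is thus within distance $7$ of a vertex of degree at least $3$ in $H_j$. The number $n_3$ of the latter is therefore at least $a_j/D=3\epsilon a_j$.

By Step 1,
\[
n_3-n_1\le\sum_{x\in H_j}(\deg_{H_j}x-2)\le2\epsilon a_j.
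\]
Hence $a_j-a_{j-1}\ge n_1\ge\epsilon a_j$ for $5\le j\le K$, and so $a_K\ge(1+\epsilon)^{K-4}m$. Each vertex of $H_K$ that is not in $H_{K-1}$ sends a bad message at step $t-K$. Thus $b_{t-K}\ge\epsilon a_K\ge2Dm$, which is~\eqref{eq:fb}.

\emph{Step 4: decay.} Let $\delta=\alpha/(2d_c^{2K+4})$, and suppose there are at most $\delta n$ channel errors. We prove by induction that
\[
b_t\le M\,2^{-\lfloor t/(K+3)\rfloor}.
\]
For $t\le K+2$ we have $b_t\le d_c^{t+1}\delta n\le M$. Let $t\ge K+3$ and $0\le i\le3$. By induction $b_{t-i-K}\le M<2DM$, so~\eqref{eq:fb} gives $f_{t-i}\le b_{t-i-K}/(2D)$. Then~\eqref{eq:bf} gives
\[
b_t\le\tfrac12\max_{0\le i\le3}b_{t-i-K},
\]
which completes the induction. After $O(\log n)$ steps no message is bad, and every decision is correct. \hfill$\square$

\begin{thebibliography}{99}
\footnotesize

\bibitem{thompson} C.~D. Thompson, \emph{A Complexity Theory for VLSI}, Ph.D. thesis, Carnegie Mellon University, 1980.

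\bibitem{egp} A.~El~Gamal, J.~Greene, and K.~Pang, ``VLSI complexity of coding,'' in \emph{Proc. MIT Conf. Advanced Research in VLSI}, 1984.

\bibitem{ggs} P.~Grover, A.~Goldsmith, and A.~Sahai, ``Fundamental limits on the power consumption of encoding and decoding,'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{bk1} C.~G. Blake and F.~R. Kschischang, ``Energy, latency, and reliability tradeoffs in coding circuits,'' arXiv:1602.04026.

\bibitem{ggrg} K.~Ganesan, P.~Grover, J.~Rabaey, and A.~Goldsmith, ``On the total power capacity of regular-LDPC codes with iterative message-passing decoders,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~34, 2016; arXiv:1504.01019.

\bibitem{vk} P.~O. Vontobel and R.~Koetter, ``Graph-cover decoding and finite-length analysis of message-passing iterative decoding of LDPC codes,'' arXiv:cs/0512078.

\bibitem{bk2} C.~Blake and F.~R. Kschischang, ``On the energy complexity of LDPC decoder circuits,'' arXiv:1502.07999.

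\bibitem{lv} A.~Lafourcade and A.~Vardy, ``Asymptotically good codes have infinite trellis complexity,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, 1995.

\bibitem{bpt} S.~Bravyi, D.~Poulin, and B.~Terhal, ``Tradeoffs for reliable quantum information storage in 2D systems,'' \emph{Phys. Rev. Lett.}, vol.~104, 050503, 2010.

\bibitem{baspin} N.~Baspin, ``On combinatorial structures in linear codes,'' arXiv:2309.16411.

\bibitem{bm} D.~Burshtein and G.~Miller, ``Expander graph arguments for message-passing algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.

\bibitem{blake} C.~Blake, ``Energy-time optimal decoding using expander-graph LDPC codes and mesh network architecture,'' arXiv:2611.07336.

\bibitem{cv} S.~K. Chilappagari and B.~Vasic, ``Error correction capability of column-weight-three LDPC codes,'' arXiv:0710.3427.

\bibitem{ru} T.~J. Richardson and R.~L. Urbanke, ``The capacity of low-density parity-check codes under message-passing decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.

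\bibitem{kri} S.~Kudekar, T.~Richardson, and A.~Iyengar, ``Analysis of saturated belief propagation decoding of low-density parity-check codes,'' arXiv:1412.8090.

\bibitem{wiberg} N.~Wiberg, \emph{Codes and Decoding on General Graphs}, Ph.D. thesis, Link\"oping University, 1996.

\bibitem{ltzc} M.~Lentmaier, D.~V. Truhachev, K.~S. Zigangirov, and D.~J. Costello, ``An analysis of the block error probability performance of iterative decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{fkv} J.~Feldman, R.~Koetter, and P.~O. Vontobel, ``The benefit of thresholding in LP decoding of LDPC codes,'' in \emph{Proc. IEEE ISIT}, 2005; arXiv:cs/0508014.

\bibitem{bbk} A.~B\'ek\'essy, P.~B\'ek\'essy, and J.~Koml\'os, ``Asymptotic enumeration of regular matrices,'' \emph{Studia Sci. Math. Hungar.}, vol.~7, 1972.

\end{thebibliography}
\end{document}
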